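\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A Knaster property for club isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krueger's theorem that a Suslin tree can exist while all normal Aronszajn trees without Suslin subtrees are club isomorphic. For such trees, the forcing which adds a club isomorphism has a form of the Knaster property. This one fact shows both that the forcing is proper and that it preserves every Suslin tree.
\end{abstract}

\maketitle

\section{Introduction}

Abraham-Shelah \cite{AS} showed that any two normal Aronszajn trees $T$ and $U$ can be made club isomorphic by a proper forcing $\q(T,U)$. Iterating this forcing over all pairs of trees destroys every Suslin tree. Krueger \cite{K} proved that a given Suslin tree $S$ can be kept if one asks for club isomorphisms only between trees with no Suslin subtree. He drew the same conclusion from the forcing axiom $\textsf{PFA}(S)$.

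Krueger's proof shows that $\q(T,U)$ preserves $S$ when $S$ adds no cofinal branch to $T$ or $U$. It carries a stationary family of conditions into the extension by $S$, and there applies Baumgartner's lemma on finite subsets of Aronszajn trees to find two compatible ones. A theorem of Lindstr\"om links new branches to Suslin subtrees, and the properness of $\q(T,U)$ is quoted from \cite{AS}.

In this article we give a proof which needs none of these steps. We use the hypothesis on $T$ and $U$ directly: each of their uncountable subsets contains an uncountable antichain. By a counting argument, this yields \emph{uncountably many} pairwise compatible conditions, already in the ground model (Lemma \ref{knaster}). Properness follows in a few lines, and Suslin trees are preserved for the same reason that Knaster forcings preserve them. The tree $S$ plays no part in the construction, so the resulting model keeps all Suslin trees at once (Theorem \ref{main}). Apart from textbook facts, the proof quotes only general theorems on countable support iterations. At the end we also recover Krueger's preservation theorem and shorten the proof of his theorem on free trees.

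Several ingredients come from earlier work. The pressing down and amalgamation in Lemma \ref{knaster} follow the pattern of \cite{AS} and \cite[Lemmas 3.7 and 3.8]{K}. We do not require conditions to be downwards closed, which lets us amalgamate them by taking unions. Moore-Todorcevic describe the forcing in an equivalent way \cite[Remark 3.10]{MT}. They also use the refinement in our Lemma \ref{thin}, without separate proof, in showing that the finite partial isomorphisms on a sufficiently fast club form a c.c.c.\ poset \cite[Theorem 3.4]{MT}. For special $T$ and $U$, Mart\'inez-Ranero and Polymeris \cite[Lemma 4.2]{MP} avoid Baumgartner's lemma by means of specializing functions when they prove that $\q(T,U)$ preserves an almost Suslin tree. What we add is the Knaster property of $\q(T,U)$ and its use as the sole source of properness and preservation.

\section{Preliminaries}

We write $\h(t)$ for the height of a node $t$ of a tree $T$, $T_\gamma$ for level $\gamma$, and $T \res C$ for $\bigcup_{\gamma \in C} T_\gamma$. For $\gamma \le \h(t)$, the node of height $\gamma$ below or equal to $t$ is $t \res \gamma$. Trees $T$ and $U$ are \emph{club isomorphic} if $T \res C \cong U \res C$ for some club $C \subseteq \omega_1$. Limit ordinals are nonzero.

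An \emph{Aronszajn tree} has height $\omega_1$, countable levels, and no uncountable chain. A \emph{Suslin tree} is an uncountable tree whose chains and antichains are all countable. Any subset of a tree counts as a \emph{subtree}. Thus an Aronszajn tree has no Suslin subtree exactly when each of its uncountable subsets contains an uncountable antichain. A forcing \emph{preserves} a Suslin tree if it forces that the tree is still Suslin.

A tree of height $\omega_1$ is \emph{normal} if it has a root, each node has at least two immediate successors and has successors on all higher levels, and a node of limit height is determined by its predecessors. In a normal tree, each node has infinitely many successors on every higher limit level.

Here are the results on iterations which we quote.

\begin{thm}\label{iteration}
Let $\langle \p_\alpha, \dot \q_\beta : \alpha \le \omega_2, \ \beta < \omega_2 \rangle$ be a countable support iteration of proper forcings.
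\begin{enumerate}
\item Each $\p_\alpha$ is proper.
\item If \textsf{CH} holds and each iterand is forced to have size at most $\omega_1$, then $\p_{\omega_2}$ is $\omega_2$-c.c., and for $\alpha < \omega_2$ the forcing $\p_\alpha$ has a dense subset of size at most $\omega_1$.
\item In an extension $V[G_\alpha]$ by $\p_\alpha$, the quotient $\p_{\omega_2}/G_\alpha$ is equivalent to the countable support iteration of the remaining iterands.
\end{enumerate}
\end{thm}

See \cite[Chapter III, Theorems 3.2 and 4.1]{SH} for (1) and (2), and \cite[Section 5]{B} for (3).

\begin{thm}[Miyamoto \cite{M}; see also Abraham-Shelah \cite{AS2}]\label{miyamoto}
If each iterand of a countable support iteration is forced to be proper and to preserve every Suslin tree, then the iteration preserves every Suslin tree.
\end{thm}

The absence of Suslin subtrees is used through the following lemma.

\begin{lemma}\label{thin}
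Let $W$ be an Aronszajn tree with no Suslin subtree. Let $E \subseteq \omega_1$ be uncountable, and let $a_\alpha \subseteq W_\alpha$ be finite for each $\alpha \in E$. Then there is an uncountable $I \subseteq E$ such that for $\alpha < \beta$ in $I$, no node of $a_\alpha$ is below a node of $a_\beta$.
\end{lemma}

\begin{proof}
Shrink $E$ so that $a_\alpha = \{ w_\alpha^i : i < n \}$ for a fixed $n$. Shrink it $n$ more times so that each set $\{ w_\alpha^i : \alpha \in E \}$ is an antichain. For $\alpha < \beta$ in $E$, say that $\alpha$ \emph{obstructs} $\beta$ if $w_\alpha^i <_W w_\beta^j$ for some $i, j < n$. A node has at most one predecessor in any antichain, so at most $n^2$ ordinals obstruct a given $\beta$. By recursion on $\beta \in E$, choose $c(\beta) < \omega$ different from $c(\alpha)$ for every $\alpha$ which obstructs $\beta$. Let $I$ be an uncountable set on which $c$ is constant.
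\end{proof}

\section{Preserving Every Suslin Tree}

Fix normal Aronszajn trees $T$ and $U$, which we regard as disjoint. A \emph{pair of height $\gamma$} is an element of $T_\gamma \times U_\gamma$. A set of pairs is a \emph{matching} if no two of them share a node. The projection of a set $F$ of pairs to level $\gamma$ is
$$
F[\gamma] := \{ (t \res \gamma, u \res \gamma) : (t,u) \in F, \ \h(t) \ge \gamma \}.
$$

\begin{definition}
A condition in $\q(T,U)$ has the form $p = (x_p,F_p)$, where $x_p$ is a finite set of countable limit ordinals, $F_p$ is a finite set of pairs with heights in $x_p$, and $F_p[\gamma]$ is a matching for every $\gamma \in x_p$. Let $q \le p$ if $x_p \subseteq x_q$ and $F_p \subseteq F_q$.
\end{definition}

This poset has size $\omega_1$. The version in \cite{K} is the dense subset on which $F_p[\gamma] \subseteq F_p$ for all $\gamma \in x_p$. If $\delta$ is a countable limit ordinal and $x_p \subseteq \delta$, then
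$$
p + \delta := (x_p \cup \{ \delta \}, F_p)
$$
is a condition, since $F_p[\delta]$ is empty.

For completeness we first check that the forcing adds a club isomorphism. The density argument is the usual one; compare \cite[Proposition 3.1]{MT}.

\begin{lemma}\label{generic}
For $w \in T \cup U$, let $D_w$ be the set of conditions $p$ such that $w$ occurs in $F_p[\h(w)]$. Each $D_w$ is dense. If some filter meets every $D_w$, then $T$ and $U$ are club isomorphic.
\end{lemma}

\begin{proof}
By symmetry, assume that $w \in T$. Given $p$, choose a countable limit ordinal $\delta > \h(w)$ with $x_p \subseteq \delta$, and choose $t \in T_\delta$ above $w$. Write $p + \delta = (x,F)$. Let $\eta$ be least in $x$ such that $t \res \eta$ does not occur in $F[\eta]$; it exists because $F[\delta]$ is empty. If $x \cap \eta$ has a largest element $\gamma$, let $v$ be the partner of $t \res \gamma$ in $F[\gamma]$. Otherwise let $v$ be the root of $U$. As $v$ has infinitely many successors in $U_\eta$, there is $u \in U_\delta$ above $v$ such that $u \res \eta$ does not occur in $F[\eta]$. On levels of $x$ below $\eta$, the pair $(t,u)$ projects to a pair already present. On the other levels of $x$, it projects to a pair of unused nodes. So $(x, F \cup \{ (t,u) \})$ is an extension of $p$ in $D_w$.

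Suppose that a filter $G$ meets every $D_w$, and let $H := \bigcup_{p \in G} F_p$. Each relation $H[\gamma]$ has domain $T_\gamma$ and range $U_\gamma$. Let $C$ be the set of $\gamma < \omega_1$ for which $H[\gamma]$ is a matching. Since $G$ is directed, $C$ includes $x_p$ for all $p \in G$, and so is unbounded. Let $\delta < \omega_1$ be a limit point of $C$, and let $(t,u), (t',u') \in H[\delta]$. For every $\gamma \in C \cap \delta$ we have $t \res \gamma = t' \res \gamma$ iff $u \res \gamma = u' \res \gamma$. By normality, $t = t'$ iff $u = u'$. Hence $C$ is closed. Finally, $\bigcup_{\gamma \in C} H[\gamma]$ is a height preserving bijection from $T \res C$ to $U \res C$ which commutes with restriction to levels in $C$, so it is an isomorphism.
\end{proof}

We come to the main lemma.

\begin{lemma}\label{knaster}
Assume that $T$ and $U$ have no Suslin subtrees. Let $E \subseteq \omega_1$ be stationary, and for $\alpha \in E$ let $p_\alpha = (x_\alpha,F_\alpha)$ be a condition with $\alpha \in x_\alpha$. Then there is an uncountable $I \subseteq E$ such that the conditions $p_\alpha$ for $\alpha \in I$ are pairwise compatible.
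\end{lemma}

\begin{proof}
Let $a_\alpha$ be the set of nodes occurring in $F_\alpha[\alpha]$. By normality, there is $\rho < \alpha$ such that $x_\alpha \cap \alpha \subseteq \rho$ and restriction to level $\rho$ is injective on $a_\alpha$. By pressing down, we may assume that one $\rho$ works for all $\alpha \in E$. Now pass to an uncountable $I \subseteq E$ such that for all $\alpha < \beta$ in $I$:
\begin{enumerate}
\item $x_\alpha \cap \alpha = x_\beta \cap \beta$, and $F_\alpha[\gamma] = F_\beta[\gamma]$ for each $\gamma$ in this set;
\item $x_\alpha \subseteq \beta$;
\item no node of $a_\alpha$ is below a node of $a_\beta$.
\end{enumerate}
We get (1) because the trees are countable below level $\rho$, then (2) by recursion, and then (3) by Lemma \ref{thin} applied to the disjoint union of $T$ and $U$.

For $\alpha < \beta$ in $I$, we claim that $(x_\alpha \cup x_\beta, F_\alpha \cup F_\beta)$ is a condition. We must show that $F_\alpha[\gamma] \cup F_\beta[\gamma]$ is a matching for each $\gamma \in x_\alpha \cup x_\beta$. If $\gamma < \alpha$, the two projections are the same matching. If $\gamma \ge \beta$, then $\gamma \in x_\beta$ and $F_\alpha[\gamma]$ is empty.

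Suppose that $\alpha \le \gamma < \beta$. Then $\gamma \in x_\alpha$, so $F_\alpha[\gamma]$ is a matching. No pair in $F_\beta$ has height in $[\rho,\beta)$, so $F_\beta[\gamma]$ is the projection of the matching $F_\beta[\beta]$. Since $\gamma > \rho$, this projection identifies no nodes, and $F_\beta[\gamma]$ is a matching too. A node occurring in both matchings would be above or equal to a node of $a_\alpha$ and below a node of $a_\beta$, contrary to (3). So their union is a matching.
\end{proof}

\begin{thm}\label{preserve}
If $T$ and $U$ have no Suslin subtrees, then $\q(T,U)$ is proper and preserves every Suslin tree.
\end{thm}

\begin{proof}
Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing $T$, $U$, and a condition $p$. Put $\delta := N \cap \omega_1$. We show that $p + \delta$ is $N$-generic. Let $A \in N$ be a maximal antichain, and fix an injection $e : A \to \omega_1$ in $N$. The set
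$$
E := \{ \alpha < \omega_1 : \text{there are $q \in A$ and $r \le q$ with $e(q) \ge \alpha$ and $\alpha \in x_r$} \}
$$
belongs to $N$. Choose witnesses $q_\alpha$ and $r_\alpha$ for each $\alpha \in E$. If $E$ were stationary, Lemma \ref{knaster} would give an uncountable $I \subseteq E$ on which the $r_\alpha$ are pairwise compatible. The $q_\alpha$ for $\alpha \in I$ would then be a single $q \in A$, and $e(q)$ would bound $I$, which is impossible. So $N$ contains a club disjoint from $E$, and therefore $\delta \notin E$. It follows that any $q \in A$ compatible with $p + \delta$ satisfies $e(q) < \delta$, and thus lies in $N$. This proves properness.

In particular, $\omega_1$ is preserved. Let $S$ be a Suslin tree, and suppose that $p$ forces $\langle \dot s_\alpha : \alpha < \omega_1 \rangle$ to list an antichain of $S$ without repetition. For each countable limit ordinal $\alpha$ with $x_p \subseteq \alpha$, choose $p_\alpha \le p + \alpha$ which decides $\dot s_\alpha$ to be some $s_\alpha$. Take $I$ as in Lemma \ref{knaster}. By compatibility, the nodes $s_\alpha$ for $\alpha \in I$ are distinct and form an antichain of $S$ in the ground model, a contradiction. The same argument applies to chains.
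\end{proof}

\section{Consistency Results}

The following theorem contains \cite[Theorem 4.1]{K}, which has the same cardinal arithmetic hypotheses and preserves one given normal Suslin tree.

\begin{thm}\label{main}
Assume $2^\omega = \omega_1$ and $2^{\omega_1} = \omega_2$. Then there is a proper $\omega_2$-c.c.\ forcing which preserves every Suslin tree and forces that all normal Aronszajn trees without Suslin subtrees are club isomorphic.
\end{thm}

\begin{proof}
We build a countable support iteration of length $\omega_2$. At each stage, bookkeeping presents a pair of trees $T$ and $U$, each with underlying set $\omega_1$. If at that stage both are normal Aronszajn trees without Suslin subtrees, we force with $\q(T,U)$. Otherwise we force trivially. By Theorem \ref{preserve}, the iterands are proper and preserve every Suslin tree.

Let $G$ be generic, and let $G_\alpha$ be its restriction to the first $\alpha$ stages. By Theorem \ref{iteration}, the iteration is proper and $\omega_2$-c.c., so each subset of $\omega_1$ in $V[G]$ lies in $V[G_\alpha]$ for some $\alpha < \omega_2$. For each such $\alpha$, there are at most $2^{\omega_1} = \omega_2$ nice names for subsets of $\omega_1$ over the dense set given by Theorem \ref{iteration}(2). The usual bookkeeping therefore presents every pair of trees on $\omega_1$ in $V[G]$ at some stage. Also, by Theorems \ref{iteration}(3) and \ref{miyamoto}, every Suslin tree of any $V[G_\alpha]$, including $V$ itself, is Suslin in $V[G]$.

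In $V[G]$, let $T$ and $U$ be normal Aronszajn trees without Suslin subtrees. Replacing them by isomorphic copies, assume that they were presented at stage $\alpha$. In $V[G_\alpha]$ they are normal and Aronszajn by downwards absoluteness. They have no Suslin subtrees there, since such a subtree would remain Suslin in $V[G]$. So we forced with $\q(T,U)$, and Lemma \ref{generic} gives a club isomorphism, which persists to $V[G]$.
\end{proof}

Starting from $L$, we obtain a model of the conclusion in which there is a Suslin tree.

For a Suslin tree $S$, Todorcevic's axiom $\textsf{PFA}(S)$ asserts that any $\omega_1$ dense subsets of a proper forcing which preserves $S$ are met by a filter. The tree $S$ is usually taken to be coherent, but as in \cite{K} this is not needed.

\begin{thm}[Krueger {\cite[Theorem 4.2]{K}}]
Under $\textsf{PFA}(S)$, all normal Aronszajn trees without Suslin subtrees are club isomorphic.
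\end{thm}

\begin{proof}
By Theorem \ref{preserve}, the axiom applies to $\q(T,U)$ and the dense sets of Lemma \ref{generic}.
\end{proof}

This completes the proof of the main results. We close with two further theorems of \cite{K}. For these we use the theorem of Baumgartner-Malitz-Reinhardt \cite{BMR}: if a tree $W$ has no uncountable chain, then the poset $\B(W)$ of finite partial maps from $W$ to $\omega$ which are injective on chains is c.c.c. This poset makes $W$ \emph{special}, that is, a countable union of antichains. We force with a tree by reversing its order. The next observation and its proof are those of \cite[Theorem 3.4]{K}.

\begin{lemma}\label{special}
If a normal Suslin tree $R$ forces that a tree $W$ has no uncountable chain, then $\B(W)$ is c.c.c.\ and preserves $R$.
\end{lemma}

\begin{proof}
The definition of $\B(W)$ is absolute, so $R$ forces that it is c.c.c. Hence $R \times \B(W)$ is c.c.c., and so $\B(W)$ is c.c.c.\ and forces that $R$ has no uncountable antichain. For a normal tree this implies being Suslin.
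\end{proof}

\begin{corollary}[Krueger {\cite[Theorem 3.10]{K}}]
If $T$ and $U$ are normal Aronszajn trees which stay Aronszajn after forcing with a normal Suslin tree $S$, then $\q(T,U)$ preserves $S$.
\end{corollary}

\begin{proof}
Let $W$ be the disjoint union of $T$ and $U$, and let $H \times G$ be generic for $\B(W) \times \q(T,U)$. In $V[H]$, the tree $S$ is Suslin by Lemma \ref{special}, and $\q(T,U)$ is unchanged. The trees $T$ and $U$ are special there, hence Aronszajn with no Suslin subtrees. By Theorem \ref{preserve}, $S$ is Suslin in $V[H][G]$, and therefore in $V[G]$.
\end{proof}

Given distinct nodes $a_0,\ldots,a_{n-1}$ on one level of a normal tree $S$, the \emph{derived tree} $S_{\vec a}$ of \emph{dimension} $n$ consists of the tuples $(b_0,\ldots,b_{n-1})$ of nodes of equal height with $a_i \le_S b_i$, ordered coordinatewise. It is a normal tree. (In \cite{K} the countable chain below $\vec a$ is included, which makes no difference here.) The tree $S$ is \emph{$n$-free} if its derived trees of dimension $n$ are Suslin, and \emph{free} if this holds for all $n \ge 1$. The last theorem is proved in \cite{K} by an iteration of length $\omega_1$, but a single step suffices.

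\begin{thm}[Krueger {\cite[Theorem 4.3]{K}}]
Let $S$ be a free normal Suslin tree and $n \ge 1$. Some c.c.c.\ forcing keeps $S$ $n$-free and specializes every derived tree of $S$ of dimension above $n$.
\end{thm}

\begin{proof}
Let $W$ be the disjoint union of the derived trees of dimension above $n$, and force with $\B(W)$. An uncountable chain of $W$ yields more than $n$ cofinal branches of $S$. So by Lemma \ref{special}, it is enough to show that after forcing with a derived tree of dimension $n$, the only cofinal branches of $S$ are the $n$ generic ones.

Suppose that there is another. On a high enough level, it passes through a node $b$ different from the nodes $\vec a$ on the generic branches. In the ground model, the derived tree at $(\vec a,b)$ is Suslin and is dense in $S_{\vec a} \times S_b$, so this product is c.c.c. Our extension is generic for $S_{\vec a}$, so $S_b$ is still Suslin in it. But $S_b$ has a cofinal branch there, a contradiction.
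\end{proof}

\end{document}
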